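\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\fM}{\mathfrak M}
\newcommand{\m}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\db}{\bar\partial}
\newcommand{\pd}{\partial}
\newcommand{\rd}{\mathrm d}
\newcommand{\git}{/\!\!/}
\newcommand{\DT}{\overline{DT}{}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
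\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\title{\bf Generalized Donaldson--Thomas theory in characteristic zero\\
without gauge theory or derived geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Joyce and Song defined generalized Donaldson--Thomas invariants of complex
Calabi--Yau 3-folds, and Bussi extended their theory to algebraically closed
fields $\K$ of characteristic zero. The hard step is to write the moduli stack
of sheaves locally as a critical locus. Joyce and Song do this by gauge theory,
and Bussi by shifted symplectic derived geometry.

We give a proof of Bussi's theorem that uses neither. The differential of the
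potential is written down as an algebraic Chern--Weil form, and a lemma of
commutative algebra integrates it to a regular function. The Behrend function
identities then follow by comparing the two quotients of a $\mathbb G_m$-action.
The local description and the identities are also proved for complexes without
negative self-extensions.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\begin{center}\textbf{Notations and conventions}\end{center}

Throughout, $\K$ is algebraically closed of characteristic zero and $X$ is a
\emph{Calabi--Yau 3-fold} over $\K$: it is smooth, connected and projective,
with $K_X\cong\cO_X$ and $H^1(\cO_X)=0$. We write $\tau$ for Gieseker stability
with respect to a very ample $\cO_X(1)$, $K^{\rm num}(X)$ for the numerical
Grothendieck group, and $\bar\chi(E,E')=\sum(-1)^i\dim\Ext^i(E,E')$ for the
Euler form. A \emph{family} of Calabi--Yau 3-folds is a smooth projective
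morphism $\cX\to B$ with such fibres $X_b$, where $B$ is connected and of finite
type over $\K$, together with a relatively very ample line bundle.

The symbol $\fM$ denotes either the moduli stack of coherent sheaves on $X$, or
that of complexes $E\in D^b{\rm coh}(X)$ with $\Ext^{<0}(E,E)=0$. Both are
Artin stacks locally of finite type (see \cite{Li} for the second). Only the
first is needed for the main theorem.

\begin{center}\textbf{Historical overview}\end{center}

Thomas \cite{Th} defined invariants counting stable sheaves on $X$, and Behrend
\cite{Be} expressed them as Euler characteristics weighted by a constructible
function $\nu$. Joyce and Song \cite{JS} extended the count to strictly
semistable sheaves when $\K=\C$. Their theory rests on two identities for
$\nu_\fM$. To prove them, they reduce to vector bundles by Seidel--Thomas
twists, restrict the holomorphic Chern--Simons functional to a
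finite-dimensional manifold of connections found by elliptic analysis, and
study Milnor fibres under blowups \cite[\S\S8--10]{JS}.

Bussi \cite{Bus} proved that the theory holds over $\K$. Her potential comes
from the shifted symplectic structure on the derived moduli stack \cite{PTVV},
the Darboux theorems for derived schemes and stacks \cite{BBJ,BBBJ}, and
equivariant d-critical loci \cite{Jo}. Toda \cite{To1} combined these results
with \cite{AHR} to treat complexes, removing a hypothesis in \cite{Bus}.
Refinements of the identities are known. Some start from the formal potentials
of Kontsevich and Soibelman and use motivic integration \cite{KS1,Le,Ji}; others
start from shifted symplectic structures \cite{Bu,KPS}.

\begin{center}\textbf{The main result and its implications}\end{center}

We reprove Bussi's theorem, together with the local description, the identities
and the deformation statements that make it up. There are two simplifications.

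The first is a direct construction of the potential. Embed the base $S$ of a
versal family in a smooth scheme $U$. Extend the algebraic $\db$-operator of the
family \emph{arbitrarily} to an operator $D$ over the formal neighbourhood of
$S$ in $U$, and put
\[
\omega=\int\tr\bigl(D^2\,[\nabla,D]\bigr),
\]
where $\nabla$ differentiates along $U$. This 1-form is closed by the Bianchi
identity, and its zero scheme is $S$ by Serre duality. It has a regular
primitive to sufficient accuracy by Lemma \ref{primitive}. This replaces the
whole input from \cite{PTVV,BBJ,BBBJ,Jo}, and involves no analysis, minimal
models or convergence questions.

The second is that the blowup computation of \cite{JS,Bus} is replaced by one
linear relation between constructible functions, equation \eqref{flip}.

Several ingredients are borrowed. The form $\omega$ is the algebraic counterpart
of the differential of the Chern--Simons functional \cite{Th,JS}, written with
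Quillen's superconnections \cite{Qu}. Algebraic Dolbeault forms on a Jouanolou
torsor appear in \cite{BD,FHK}. Lemma \ref{primitive} does the job that cyclic
homology does in \cite{BBJ}. The slice construction and the circle action in
\S\ref{main} follow \cite[\S\S9.3, 10.1]{JS}. Pushing vanishing cycles forward
to an affine quotient is an idea found in \cite[\S7.8]{KS2}, and the two
quotients we compare form a standard flip, studied for critical loci in
\cite{To2}. The lattice $\Lambda_X$ and the use of the Picard scheme are
Bussi's.

As in \cite{Bus}, the parts of \cite{JS} that do not depend on the field are
quoted; they are stated in \S\ref{JS}. One local computation is done over $\C$
and transferred by the Lefschetz principle. That principle could also transfer
the identities of \cite{JS} themselves, but such a proof would still contain the
gauge theory, and would give neither algebraic potentials nor the case of
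complexes.

\begin{center}\textbf{Outline of the paper}\end{center}

Section \ref{background} recalls what we need from Donaldson--Thomas theory, and
\S\ref{tools} provides two algebraic tools. Section \ref{main} states the main
results and then proves them in turn. Section \ref{impl} answers a question
from \cite{Bus}.

\section{Donaldson--Thomas theory: background material}\label{background}

\subsection{The Behrend function}\label{behrend}

Every Artin $\K$-stack $Y$ locally of finite type has a locally constructible
\emph{Behrend function} $\nu_Y:Y(\K)\to\Z$. It is multiplicative on products,
and $\nu_{Y'}=(-1)^d\varphi^*\nu_Y$ if $\varphi:Y'\to Y$ is smooth of relative
dimension $d$. See \cite[\S1]{Be} and \cite[\S4.1]{JS}.

The Behrend function of a finite type $k$-scheme $Y$ commutes with any extension
$k\subset k'$ of algebraically closed fields of characteristic zero. Indeed, the
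level sets of $\nu_{Y_{k'}}$ are $\Aut(k'/k)$-invariant, hence defined over $k$.
Its values at $k$-points are those of $\nu_Y$, because the normal cones, Nash
blowups and Segre classes in the definition commute with field extension. Euler
characteristics, defined by $\ell$-adic cohomology, are unchanged too.

Over $\C$ we use vanishing cycles of constructible functions; see \cite{Ve} or
\cite[\S4.2]{JS}. A regular function $g$ on a variety $Z$ determines a linear
map $\Phi_g$ from constructible functions on $Z$ to those on $g^{-1}(0)$, with
the following properties.
\begin{itemize}
\item[(V1)] $\Phi_g(1)(z)=1-\chi(MF_g(z))$, where $MF_g(z)$ is the Milnor fibre.
\item[(V2)] $\Phi_g\circ\pi_*=\pi_*\circ\Phi_{g\circ\pi}$ for proper
$\pi:Z'\to Z$. Here $\pi_*$ integrates along fibres with respect to the Euler
characteristic.
\item[(V3)] If $Z$ is smooth, then $\Phi_g(1)=(-1)^{\dim Z}\nu_{\Crit(g)}$ on
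$g^{-1}(0)$, where $\nu_{\Crit(g)}$ is extended by zero \cite[\S1.2]{Be}.
\end{itemize}

\subsection{The algebraic part of Joyce and Song's theory}\label{JS}

Given $E_1,E_2$, put $e_{ij}=\dim\Ext^1(E_i,E_j)$, and write $E_v$ for the
extension classified by $v\in\Ext^1(E_i,E_j)$. The \emph{Behrend function
identities} are
\begin{gather}
\nu_\fM(E_1\oplus E_2)=(-1)^{\bar\chi(E_1,E_2)}\,\nu_\fM(E_1)\,\nu_\fM(E_2),
\label{id1}\\
\int_{\PP(\Ext^1(E_2,E_1))}\!\!\nu_\fM(E_v)\,\rd\chi
-\int_{\PP(\Ext^1(E_1,E_2))}\!\!\nu_\fM(E_v)\,\rd\chi
=(e_{21}-e_{12})\,\nu_\fM(E_1\oplus E_2).\label{id2}
\end{gather}

Using $\nu_\fM$ as a weight, Joyce and Song define a linear map $\tilde\Psi$
from the Ringel--Hall Lie algebra ${\rm SF}^{\rm ind}_{\rm al}(\fM)$ of sheaves
to the Lie algebra with basis $\tilde\lambda^\alpha$, $\alpha\in K^{\rm num}(X)$,
and bracket $[\tilde\lambda^\alpha,\tilde\lambda^\beta]=
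(-1)^{\bar\chi(\alpha,\beta)}\bar\chi(\alpha,\beta)\tilde\lambda^{\alpha+\beta}$.
The \emph{generalized Donaldson--Thomas invariants} $\DT^\alpha(\tau)\in\Q$ are
given by
$\tilde\Psi(\bar\epsilon^\alpha(\tau))=-\DT^\alpha(\tau)\tilde\lambda^\alpha$,
where $\bar\epsilon^\alpha(\tau)$ is Joyce's element counting semistable sheaves
of class $\alpha$. For $n\gg0$, the \emph{pair invariant} $PI^{\alpha,n}$ is the
$\nu$-weighted Euler characteristic of the moduli scheme of stable pairs
$\cO_X(-n)\to E$ with $[E]=\alpha$.

For projective $X$, the complex numbers enter \cite{JS} in the proof of
\eqref{id1}--\eqref{id2} and in identifying $K^{\rm num}$ along a family; see
\cite[\S5]{JS}. The following two results are proved there by algebraic
arguments that apply over $\K$.

\begin{thm}[{\cite[\S\S5.3, 5.4, 11, 13]{JS}}]\label{formal}
Suppose that \eqref{id1}--\eqref{id2} hold for all coherent sheaves on $X$.
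\begin{itemize}
\item[\rm(a)] The map $\tilde\Psi$ is a Lie algebra morphism. The
$\DT^\alpha(\tau)$ obey the wall-crossing formula of {\rm\cite[Thm.~5.18]{JS}},
and equal Thomas' invariants when there are no strictly semistable sheaves of
class $\alpha$.
\item[\rm(b)] For $n\gg0$, with
$\chi_i=\bar\chi([\cO_X(-n)]-\alpha_1-\dots-\alpha_{i-1},\alpha_i)$,
\begin{equation}\label{pairs}
PI^{\alpha,n}=\sum_{l\ge1}\ \sum_{\alpha_1+\dots+\alpha_l=\alpha}
\frac{(-1)^l}{l!}\prod_{i=1}^l(-1)^{\chi_i}\chi_i\,\DT^{\alpha_i}(\tau).
\end{equation}
The $\alpha_i$ run over classes of nonzero sheaves with the same reduced Hilbert
polynomial as $\alpha$.
\end{itemize}
\end{thm}

\begin{thm}[{\cite[\S12]{JS}}]\label{pairspace}
Given a family $\cX\to B$, a polynomial $P$ and $n\gg0$, the stable pairs on the
fibres with Hilbert polynomial $P$ form a projective $B$-scheme. It has a
relative perfect obstruction theory which is symmetric on each fibre.
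\end{thm}

By \cite[Prop.~7.2]{BF} and \cite[Thm.~4.18]{Be}, it follows that
$\chi(N_b,\nu_{N_b})$ is independent of $b\in B(\K)$ for every open and closed
subscheme $N$ of this scheme.

\section{Algebraic Dolbeault forms and primitives}\label{tools}

\subsection{The Dolbeault algebra}\label{dolb}

Embed $X$ in $\PP^s$, and let $Y\subset X\times(\PP^s)^*$ consist of the pairs
$(x,H)$ with $x\notin H$. It is the complement of an ample divisor, so it is
affine. The projection $\rho:Y\to X$ is Zariski locally trivial with fibre
$\mathbb A^s$. Put
\[
\cA=\rho_*\Omega^\bullet_{Y/X},\qquad A=\Gamma(X,\cA),
\]
and write $\db$ for the relative de Rham differential, which is $\cO_X$-linear.
By the Poincar\'e lemma for polynomial forms, $\cO_X\to\cA$ is locally an
$\cO_X$-linear homotopy equivalence. As $Y$ and $\rho$ are affine,
$\cA\otimes\cF$ is therefore an acyclic resolution of any quasicoherent sheaf
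$\cF$.

In particular $H^3(A)=H^3(\cO_X)\cong\K$. Fix a linear map $\int:A\to\K$ which
vanishes on $\db A$ and in degrees other than $3$, and is nonzero on $H^3(A)$.
If $E$ is a bounded complex of vector bundles on $X$, the dg algebra
\[
L=\Gamma(X,\cA\otimes\mathcal End\,E)=\End_A\Gamma(X,\cA\otimes E)
\]
has cohomology algebra $\Ext^*(E,E)$. Serre duality says that
\begin{equation}\label{serre}
H^2(L)\times H^1(L)\to\K,\qquad(a,b)\mapsto\textstyle\int\tr(ab),
\end{equation}
is a perfect pairing. All traces and commutators are taken in the graded sense.

\subsection{Primitives of closed forms}

\begin{lem}\label{primitive}
Let $\Spec R$ be a smooth $\K$-scheme with \'etale coordinates $x_1,\dots,x_r$,
and put $\pd_i=\pd/\pd x_i$. Let $\hat R$ be the completion of $R$ along an
ideal $I$. If $\omega_1,\dots,\omega_r\in I\hat R$ satisfy
$\pd_i\omega_j=\pd_j\omega_i$, then there is $f\in\sqrt I\subset R$ with
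$\pd_if\equiv\omega_i\bmod I^2$ for all $i$.
\end{lem}

\begin{proof}
Put $J=\sqrt I$. We first find $N\ge1$ with the following property:
\begin{equation}\label{ZN}
\text{if $h\in R$ and $\pd^ah\in J$ for all multi-indices $a$ with $|a|<N$,
then $h\in I^2$.}
\end{equation}
Take a primary decomposition of $I^2$, and choose $N$ with $\fp^N\subset\fq$ for
each component $\fq$, where $\fp=\sqrt\fq\supset J$. Suppose an element has order
exactly $k\ge1$ in the regular local ring $R_\fp$. Then one of its first
derivatives has order $k-1$, as one sees by differentiating its leading form
with respect to regular parameters; this uses characteristic zero. So $h$ as in
\eqref{ZN} lies in $\fp^NR_\fp\cap R\subset\fq$ for each $\fq$, as required.
(This is the Zariski--Nagata argument.)

Now consider the Taylor homomorphism
\[
\theta:R\longrightarrow C=(R/J)[t_1,\dots,t_r]/(t_1,\dots,t_r)^{N+1},\qquad
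\theta(h)=\sum_{|a|\le N}\pd^ah\;\frac{t^a}{a!}.
\]
Filtering by degree in $t$ shows that $\theta$ makes $C$ a finite $R$-module.
Let $w=\sum w_at^a/a!\in C$, where $w_0=0$ and $w_a=\pd^b\omega_i \bmod J$
whenever $\pd^a=\pd^b\pd_i$. This is well defined since
$\pd_i\omega_j=\pd_j\omega_i$. It is enough to find $f$ with $\theta(f)=w$. For
then $f\in J$, and \eqref{ZN} applies to $\pd_if-\omega_i$, with $\omega_i$
represented by an element of $R$ modulo $I^{N+2}$.

Membership in a submodule of a finite $R$-module can be tested after completing
at each closed point $q$ of its support, here $V(J)$. The ideals
$\theta(\m_q)C$ and $\m_qC$ have the same radical, so the completion of $\theta$
is the Taylor homomorphism of the power series ring $\hat\cO_q$, with
coefficients in $\hat\cO_q/J\hat\cO_q$. By the formal Poincar\'e lemma there is
$\phi\in\hat\cO_q$ with $\phi(q)=0$ and $\pd_i\phi=\omega_i$. A power series
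without constant term lies in the radical of its Jacobian ideal, as it vanishes
on every formal arc on which its derivatives vanish \cite[\S7.1]{HS}. The ideal
$J\hat\cO_q$ is radical, because completions of reduced $\K$-algebras of finite
type are reduced. Hence $\phi\in J\hat\cO_q$, and the Taylor expansion of $\phi$
is $w$.
\end{proof}

\section{The main results}\label{main}

The first two theorems hold for sheaves and for complexes. In the first, $G$ may
for instance be a maximal torus.

\begin{thm}\label{local}
Let $E\in\fM(\K)$, and let $G\subset\Aut(E)$ be a reductive subgroup, acting on
$V=\Ext^1(E,E)$ by conjugation. There exist a smooth affine $G$-scheme $U$ with
a fixed point $p$, an equivariant \'etale morphism $u:U\to V$ with $u(p)=0$, an
invariant regular function $f$ on $U$ with $f(p)=0$ and $\rd f|_p=0$, and a
morphism $\xi:\Crit(f)\to\fM$ with $\xi(p)=E$ and $\rd\xi|_p=\rd u|_p$. The
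morphism $\xi$ is smooth of relative dimension $\dim\Aut(E)$. It factors through
$[\Crit(f)/G]$, inducing the inclusion $G\subset\Aut(E)$ at $p$.
\end{thm}

\begin{thm}\label{identities}
The identities \eqref{id1}--\eqref{id2} hold whenever $E_1\oplus E_2\in\fM(\K)$.
\end{thm}

Following \cite{Bus}, let $\Lambda_X$ be the group of all
\[
(\lambda_0,\lambda_1,\lambda_2,\lambda_3)\in
\Z\oplus(\Pic X/\text{torsion})\oplus\Hom(\Pic X,\Q)\oplus\Q
\]
with $\lambda_2-\frac12\lambda_1^2\in\Hom(\Pic X,\Z)$ and
$\lambda_3+\frac1{12}\lambda_1c_2(X)\in\Z$. Here $\lambda_1^2$ sends a divisor
class $H$ to the intersection number $\lambda_1\cdot\lambda_1\cdot H$.

\begin{thm}\label{lattice}
The Chern character embeds $K^{\rm num}(X)$ in $\Lambda_X$. In a family
$\cX\to B$, the groups $\Lambda_{X_b}$ form a local system with finite
monodromy, which thus becomes trivial on a connected finite \'etale cover
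$\tilde B\to B$. The class of a flat family of sheaves is locally constant in
this system.
\end{thm}

If $\alpha\in\Lambda_X$ is not the class of a nonzero sheaf, put
$\DT^\alpha(\tau)=PI^{\alpha,n}=0$. The main theorem is the following.

\begin{thm}[Bussi \cite{Bus}]\label{mainthm}
Joyce and Song's theory of generalized Donaldson--Thomas invariants holds over
every algebraically closed field $\K$ of characteristic zero. That is,
conclusions {\rm(a)} and {\rm(b)} of Theorem {\rm\ref{formal}} hold for every
Calabi--Yau 3-fold over $\K$, and in every family the invariants
$\DT^\alpha(\tau)$ of $X_b$ are independent of $b\in\tilde B(\K)$. In particular
they are unchanged by the monodromy action on $\alpha$.
\end{thm}

We prove Theorem \ref{local} in \S\ref{seclocal}, Theorem \ref{identities} in
\S\ref{secid}, and the other two in \S\ref{secdef}.

\subsection{Local description of the moduli stack}\label{seclocal}

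In an affine $G$-scheme, invariant functions separate disjoint closed invariant
subsets. So every invariant open neighbourhood of a fixed point contains an
invariant affine one. \emph{Shrinking} will mean passing to such a
neighbourhood. We begin with a standard slice.

\begin{lem}\label{slice}
There are $U,p,u$ as in Theorem {\rm\ref{local}}, an invariant closed subscheme
$S\subset U$ with $p\in S$ and $T_pS=T_pU$, and a morphism $\xi:S\to\fM$ with
all the properties listed there.
\end{lem}

\begin{proof}
We first need an affine $G$-scheme $Q$ with a fixed point $p$, and a smooth
morphism $[Q/G]\to\fM$ sending $p$ to $E$ and inducing $G\subset\Aut(E)$. For a
sheaf, take $m\gg0$ and $W=H^0(E(m))$. An open subscheme $Q^\circ$ of the Quot
scheme of $W\otimes\cO_X(-m)$ is a $\GL(W)$-torsor over a neighbourhood of $E$
in $\fM$, and $G\subset\GL(W)$ fixes the quotient $p$ given by evaluation. The
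Quot scheme embeds equivariantly in a projective space. By complete
reducibility, some $G$-semi-invariant form vanishes on the complement of
$Q^\circ$ but not at $p$; let $Q$ be its nonvanishing locus. For a complex, use
\cite[Thm.~1.1]{AHR}, which provides such a $Q$ for any reductive subgroup of a
stabilizer in a quasi-separated stack locally of finite type with affine
stabilizers.

The Kodaira--Spencer map $T_pQ\to V$ is equivariant and surjective. Let $N$ be
its kernel. The tangent space to the fibre of $Q\to\fM$ at $p$ is an extension
of $N$ by $\Hom(E,E)$. Choose a subrepresentation of $\m_p\subset\cO(Q)$ mapping
isomorphically onto $N^*$, and let $S$ be its zero scheme. Then $T_pS\cong V$.
The equations of $S$ have independent differentials along the fibre, so
$S\to\fM$ is smooth at $p$, of relative dimension $\dim\Hom(E,E)$.

Embed $S$ equivariantly in a representation of $G$, with $p$ at the origin.
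Choose a subrepresentation of the ideal of $S$ mapping isomorphically onto the
annihilator of $T_pS$, and let $U$ be its zero scheme. Then $U$ is smooth at $p$
with $T_pU=T_pS$. An equivariant linear projection onto $T_pS\cong V$ gives a
map $u$ that is \'etale at $p$. Now shrink $U$.
\end{proof}

Write $U=\Spec R$, and let $I\subset\m\subset R$ be the ideals of $S$ and $p$.
Since $T_pS=T_pU$, we have $I\subset\m^2$. Linear coordinates on $V$ give
\'etale coordinates $x_1,\dots,x_r$ on $U$. Let $\hat R$ be the $I$-adic
completion of $R$. Every equivariant coherent sheaf on $X\times S$ is a quotient
of an equivariant vector bundle. So we may represent the family defined by $\xi$
by a bounded complex $\cE$ of equivariant vector bundles, and we identify $E$
with its fibre $\cE_p$.

\begin{prop}\label{form}
There is a closed $G$-invariant form $\omega=\sum\omega_i\,\rd x_i$ whose
coefficients lie in $I\hat R$ and span $I/\m I$.
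\end{prop}

\begin{proof}
\emph{Step 1: construction.} Let $\hat A=\varprojlim A\otimes R/I^k$. The maps
$\db$, $\pd_i$ and $\int$ extend to $\hat A$ by continuity, the last with values
in $\hat R$.

Since $Y\times S$ is affine and $G$ is reductive, the graded module
$M_S=\Gamma(X\times S,\cA\otimes\cE)$ is the image of an invariant idempotent on
$A\otimes R/I\otimes W$, for some finite-dimensional graded representation $W$.
This idempotent has degree zero and entries in $A^0\otimes R/I$. Taking
invariants is exact and idempotents lift modulo nilpotent ideals, so it lifts to
an invariant idempotent $e$ over $\hat A^0$. Put $M=e(\hat A\otimes W)$, so that
$M/IM=M_S$, and write $\End M$ for its $\hat A$-linear endomorphisms.

The total differential of $M_S$ is $e\db+a$ for an invariant endomorphism $a$ of
degree one. Lift $a$ to any invariant element of $\End^1M$, and define operators
on $M$ by
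\[
D=e\db+a,\qquad\nabla_i=e\pd_i,\qquad F=D^2,\qquad\kappa_i=[\nabla_i,D].
\]
By the Leibniz rule, $F$, $\kappa_i$ and $[\nabla_j,\nabla_i]$ lie in $\End M$.
Also $F\equiv0\bmod I$. Set
\[
\omega_i=\textstyle\int\tr(F\kappa_i)\in I\hat R.
\]
The form $\omega=\sum\omega_i\,\rd x_i$ is invariant, because $e$ and $a$ are.

\emph{Step 2: $\omega$ is closed.} For $b\in\End M$ we have the usual formulae
$\tr[D,b]=\db\tr b$ and $\tr[\nabla_j,b]=\pd_j\tr b$. Moreover
\begin{equation}\label{bianchi}
[D,F]=0,\qquad[\nabla_j,F]=[D,\kappa_j],\qquad
[\nabla_j,\kappa_i]-[\nabla_i,\kappa_j]=-\bigl[D,[\nabla_j,\nabla_i]\bigr].
\end{equation}
As $\int$ vanishes on the image of $\db$, it follows that
\begin{align*}
\pd_j\omega_i-\pd_i\omega_j
&=\textstyle\int\tr\bigl([D,\kappa_j]\kappa_i-[D,\kappa_i]\kappa_j
-F\bigl[D,[\nabla_j,\nabla_i]\bigr]\bigr)\\
&=\textstyle\int\tr\bigl[D,\ \kappa_j\kappa_i-F[\nabla_j,\nabla_i]\bigr]=0.
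\end{align*}

\emph{Step 3: the $\kappa_i$ give a basis of $\Ext^1(E,E)$.} Put
$M_p=M/\m M=\Gamma(X,\cA\otimes E)$. Reducing $(\End M,[D,-])$ modulo $\m$ gives
the dg algebra $L$ of \S\ref{dolb}. Let $\bar\kappa_i\in L^1$ be the image of
$\kappa_i$. The ideal $\mathfrak a_i=\m^2+(x_j:j\ne i)$ contains $I$, and the
Kodaira--Spencer class of $\pd_i|_p$ is the class of the extension of complexes
\[
0\longrightarrow M_p\xrightarrow{\ x_i\ }M/\mathfrak a_iM\longrightarrow
M_p\longrightarrow0.
\]
The operator $\nabla_i$ induces an $A$-linear left inverse to the first map. So
its commutator with the differential, which is $\bar\kappa_i$, is a cocycle
representing this class up to sign. As $T_pS\to V$ is bijective, the
$[\bar\kappa_i]$ form a basis of $H^1(L)$.

\emph{Step 4: the $\omega_i$ span $I/\m I$.} Suppose that a nonzero linear map
$\lambda:I/\m I\to\K$ kills every $\omega_i$. Modulo $\m I$, the operator $F$ is
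an element of $L^2\otimes I/\m I$. Applying $\lambda$ gives $F_\lambda\in L^2$,
which is closed by \eqref{bianchi}, and
\[
\textstyle\int\tr(F_\lambda\bar\kappa_i)=\lambda(\omega_i)=0
\qquad\text{for all }i.
\]
By Step 3 and Serre duality \eqref{serre}, $F_\lambda=[D,b]$ for some
$b\in L^1$.

Let $I'\subset I$ be the kernel of $I\to I/\m I\xrightarrow{\lambda}\K$, pick
$g\in I$ with $\lambda(g)=1$, and put $S'=\Spec R/I'$. On $M/I'M$ the operator
$D'=D-gb$ satisfies $D'^2=g(F_\lambda-[D,b])=0$. Regard $M/I'M$ as a graded
vector bundle on $Y\times S'$, and push it forward to $X\times S'$. As $D'$
differentiates only along the fibres of $\rho$, we get a bounded complex $\cE'$
of flat quasicoherent $\cO_{X\times S'}$-modules. Its restriction to $X\times S$
is $\cA\otimes\cE\simeq\cE$, and the kernel of restriction is
$\cA\otimes E\simeq E$. So $\cE'$ has coherent cohomology, and is perfect. Its
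fibres are those of $\cE$; in particular it is quasi-isomorphic to a flat family
of sheaves if $\cE$ is. Thus $\xi$ extends to a morphism $S'\to\fM$.

Since $\xi$ is smooth and $S'$ is affine, the identity of $S$ then extends to a
retraction $\sigma:S'\to S$. The map $h\mapsto h|_{S'}-\sigma^*(h|_S)$ is a
derivation $R\to I/I'$ which is nonzero on $g$. But $\m$ annihilates $I/I'$, so
every such derivation vanishes on $\m^2$, and $g\in I\subset\m^2$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Lemma \ref{primitive} gives $f\in\m$ with $\rd f\equiv\omega\bmod I^2$. As
$\omega$ is invariant, we may replace $f$ by its projection to $R^G$. The
$\pd_if$ lie in $I$ and span $I/\m I$, so by Nakayama's lemma they generate $I$
near $p$. After shrinking, $S=\Crit(f)$.
\end{proof}

\subsection{Behrend function identities}\label{secid}

Let $E=E_1\oplus E_2$, and apply Theorem \ref{local} to the group
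$T=\{\lambda\,{\rm id}_{E_1}+{\rm id}_{E_2}\}\cong\mathbb G_m$. We keep the
notation $S=\Crit(f)$ and $\cE$. The group $T$ acts with weights $0,1,-1$ on the
summands
\[
V_0=\Ext^1(E_1,E_1)\oplus\Ext^1(E_2,E_2),\qquad
V_+=\Ext^1(E_2,E_1),\qquad V_-=\Ext^1(E_1,E_2)
\]
of $V$. The equivariant map $u$ is \'etale at the fixed point $p$. So by Luna's
fundamental lemma \cite[\S II.2]{Lu} we may shrink $U$ until $Z=U\git T$ is
\'etale over $V\git T$ and $U=Z\times_{V\git T}V$. Let $z\in Z$ be the image of
$p$, and let $g$ be the function on $Z$ induced by $f$. As $V_\pm$ map to the
origin of $V\git T$, we identify them with the subspaces $\{z\}\times V_\pm$ of
$U$. Note that $S^T=\Crit(f|_{U^T})$, since the derivatives of $f$ in directions
of nonzero weight vanish on $U^T$.

We first interpret $V_\pm$ and $S^T$ in terms of moduli.

\begin{lem}\label{moduli}
{\rm(i)} $V_\pm\subset S$, and $\xi(v)\cong E_v$ for $v\in V_\pm$.

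{\rm(ii)} A neighbourhood of $p$ in $S^T$ has a smooth morphism to
$\fM\times\fM$, of relative dimension $\dim\Aut(E_1)+\dim\Aut(E_2)$, sending $p$
to $(E_1,E_2)$.
\end{lem}

\begin{proof}
(i) Choose the coordinates $x_i$ to be weight vectors. Each $\pd_if$ has weight
$0$ or $\pm1$, so its restriction to $V_\pm$ is a polynomial of degree at most
one. It also lies in $\m^2$, so this restriction is zero.

Let $v\in V_+$. Pull $\cE$ back along $t\mapsto tv$ to get a complex
$\cN=\bigoplus\cN_j$ of graded $\cO_X[t]$-modules. Here $t$ is injective of
weight $-1$, and $\cN_j=0$ for $j\gg0$. The quotient $\cN_j/t\cN_{j+1}$ is the
weight $j$ part of $E$, so it is $E_1$ for $j=1$, is $E_2$ for $j=0$, and is
acyclic otherwise. Hence $\cN_j$ is acyclic for $j\ge2$, and the fibre at $t=1$
is $\xi(v)=\varinjlim(\cN_0\to\cN_{-1}\to\cdots)\simeq\cN_0$. The extension
$0\to\cN/t\to\cN/t^2\to\cN/t\to0$ has class $\rd\xi|_p(v)=v$. Its weight zero
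part is therefore a triangle $E_1\to\cN_0\to E_2$ of class $v$. The case of
$V_-$ is symmetric.

(ii) Near $p$, the family $\cE|_{X\times S^T}$ is quasi-isomorphic to the sum of
its parts of weights $1$ and $0$. These define the morphism. To see that it is
smooth at $p$, take a small extension $\Sigma\subset\Sigma'$ of Artin local
schemes, a map $\Sigma\to S^T$ centred at $p$, and extensions $\cF_1,\cF_2$ to
$\Sigma'$ of the two induced families. Consider maps $\Sigma'\to S$ together
with an isomorphism from the pullback of $\cE$ to $\cF_1\oplus\cF_2$, extending
the data on $\Sigma$. They form a nonempty affine space, as $\xi$ is smooth. The
group $T$ acts on $(S,\cE)$ and on $\cF_1\oplus\cF_2$, hence on this space by
affine transformations, and being reductive it has a fixed point. A fixed point
is a map to $S^T$ with an isomorphism preserving weights, which is the lift we
need. Finally, the tangent map at $p$ is the identity of $V_0$, so the relative
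dimension is that of the stabilizer of $(E_1,E_2)$.
\end{proof}

\begin{prop}\label{localid}
We have
\begin{gather}
\nu_S(p)=(-1)^{e_{12}+e_{21}}\nu_{S^T}(p),\label{loc1}\\
\int_{\PP(V_+)}\nu_S\,\rd\chi-\int_{\PP(V_-)}\nu_S\,\rd\chi
=(e_{21}-e_{12})\,\nu_S(p).\label{loc2}
\end{gather}
\end{prop}

\begin{proof}
The statement involves only $V$, the map $Z\to V\git T$, $z$ and $g$. These are
defined over a countable algebraically closed field, which embeds in $\C$. By
\S\ref{behrend} we may assume that $\K=\C$.

Form the Milnor fibre of $f$ at $p$ in a ball invariant under the circle
$S^1\subset T$. The circle acts on it, and the fixed set is the Milnor fibre of
$f|_{U^T}$. The two have equal Euler characteristics, so by (V1)
\begin{equation}\label{circle}
\Phi_f(1)(p)=\Phi_{f|_{U^T}}(1)(p).
\end{equation}
By (V3), this is \eqref{loc1}.

The quotient $V\git T$ consists of the pairs $(v_0,c)$ with $v_0\in V_0$ and
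$c\in V_+\otimes V_-$ of rank at most one. The group $T$ acts freely on
$\{v_+\ne0\}\subset V$, with quotient
\[
\bigl\{(v_0,c,\ell)\in(V\git T)\times\PP(V_+):c\in\ell\otimes V_-\bigr\}.
\]
This smooth variety is proper over $V\git T$. The fibre is a point where
$c\ne0$, and is $\PP(V_+)$ where $c=0$. The same holds with $+$ and $-$
exchanged. Base change to $Z$ gives proper maps $\pi_\pm:U_\pm\to Z$, where
$U_\pm$ is the free quotient of $\{v_\pm\ne0\}\subset U$. Let $\pi_0:U^T\to Z$
be the closed embedding with image $\{c=0\}$. Taking Euler characteristics of
fibres gives
\begin{equation}\label{flip}
\pi_{+*}1-\pi_{-*}1=(e_{21}-e_{12})\,\pi_{0*}1.
\end{equation}
This is also true if $V_+$ or $V_-$ is zero, with $\PP(0)=\emptyset$. Apply
$\Phi_g$ and evaluate at $z$. By (V2) and \eqref{circle},
\[
\int_{\PP(V_+)}\Phi_{g\circ\pi_+}(1)\,\rd\chi
-\int_{\PP(V_-)}\Phi_{g\circ\pi_-}(1)\,\rd\chi=(e_{21}-e_{12})\,\Phi_f(1)(p).
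\]
Now $S\cap\{v_\pm\ne0\}$ is a $T$-torsor over $\Crit(g\circ\pi_\pm)$. So (V3)
gives $\Phi_{g\circ\pi_\pm}(1)([v])=(-1)^{\dim U}\nu_S(v)$ for nonzero
$v\in V_\pm$, as well as $\Phi_f(1)(p)=(-1)^{\dim U}\nu_S(p)$. This proves
\eqref{loc2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{identities}]
Put $h_{ij}=\dim\Hom(E_i,E_j)$. Smoothness of $\xi$ and Lemma \ref{moduli}(ii)
give
\[
\nu_S=(-1)^{h_{11}+h_{12}+h_{21}+h_{22}}\,\xi^*\nu_\fM,\qquad
\nu_{S^T}(p)=(-1)^{h_{11}+h_{22}}\,\nu_\fM(E_1)\,\nu_\fM(E_2).
\]
By Serre duality and the vanishing of negative $\Ext$ groups,
$\bar\chi(E_1,E_2)=h_{12}-e_{12}+e_{21}-h_{21}$. So \eqref{loc1} becomes
\eqref{id1}. By Lemma \ref{moduli}(i), \eqref{loc2} becomes \eqref{id2}.
\end{proof}

\subsection{Deformation invariance}\label{secdef}

\begin{proof}[Proof of Theorem \ref{lattice}]
For $E$ in the Grothendieck group of $X$, let $\lambda_0,\dots,\lambda_3$ be the
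rank, the determinant modulo torsion, the map $H\mapsto\ch_2(E)\cdot H$, and the
degree of $\ch_3(E)$. For a divisor $H$, Riemann--Roch reads
\begin{equation}\label{RR}
\chi(E(H))=\lambda_0\,\chi(\cO_X(H))+\tfrac12\lambda_1H^2+\lambda_2(H)
+\lambda_3+\tfrac1{12}\lambda_1c_2(X).
\end{equation}
Thus $\lambda_3+\frac1{12}\lambda_1c_2(X)=\chi(E)$ and
$\lambda_2-\frac12\lambda_1^2=-c_2(E)$ are integral, and $\lambda\in\Lambda_X$.
Riemann--Roch also expresses $\bar\chi$ in terms of these classes, so $E$ is
numerically trivial if $\lambda=0$. Conversely, let $E$ be numerically trivial.
Pairing with points gives $\lambda_0=0$. Pairing with curves then gives
$\lambda_1=0$, since numerically trivial line bundles are torsion when
$\Pic^0X=0$. Then \eqref{RR} gives $\lambda_2=\lambda_3=0$. So $K^{\rm num}(X)$
embeds in $\Lambda_X$.

For a family, $\Pic_{\cX/B}$ is a disjoint union of projective $B$-schemes
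\cite{Kl}. It is \'etale over $B$ because $H^1(\cO_{X_b})=H^2(\cO_{X_b})=0$.
Hence it is a disjoint union of finite \'etale covers, and corresponds to an
action of $\pi_1^{\text{\'et}}(B,b)$ on $\Pic X_b$ with finite orbits. The group
$\Pic X_b$ is finitely generated, so the action factors through a finite group.
It preserves $\chi(\cO(H))=\frac16H^3+\frac1{12}Hc_2(X_b)$, hence the triple
intersection product and the pairing with $c_2(X_b)$. These data define
$\Lambda_{X_b}$ and its form $\bar\chi$, which therefore form a local system
with finite monodromy.

In a flat family of sheaves the rank is locally constant. So is the determinant,
as $\Pic_{\cX/B}$ is \'etale. So is each $\chi(E(H))$, since every line bundle on
a fibre extends \'etale locally on $B$. By \eqref{RR}, the class $\lambda$ is
locally constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Theorem \ref{identities} supplies the hypothesis of Theorem \ref{formal}, so
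only deformation invariance remains. We argue as in \cite[Cor.~5.28]{JS}.
Replace $B$ by $\tilde B$. The lattice, the form $\bar\chi$ and the Hilbert
polynomial $P$ of a class $\alpha$ are then independent of $b$. By Theorem
\ref{lattice}, the pairs of class $\alpha$ form an open and closed subscheme of
the scheme in Theorem \ref{pairspace}. So $PI^{\alpha,n}$ is independent of $b$
for $n\gg0$.

Fix two fibres, and call a class \emph{effective} if it is the class of a nonzero
sheaf on at least one of them. Other classes have zero invariants on both. On
each fibre, \eqref{pairs} remains true with $\alpha$ and the $\alpha_i$ ranging
over effective classes, as the added terms vanish. We induct on the multiplicity
of $\alpha$, the positive integer $(\deg P)!$ times the leading coefficient of
$P$. The terms of \eqref{pairs} with $l\ge2$ involve only smaller
multiplicities, so they agree on the two fibres. The term with $l=1$ is
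$(-1)^{P(n)-1}P(n)\,\DT^\alpha(\tau)$, and $P(n)>0$ for $n\gg0$. Hence
$\DT^\alpha(\tau)$ agrees on the two fibres.
\end{proof}

\section{Implications}\label{impl}

Bussi asks in \cite[\S4.3]{Bus} whether Voisin's theorem \cite{Vo} on integral
Hodge classes has an analogue over $\K$ in terms of $\Hom(\Pic X,\Z)$. It does,
although this was not needed above.

\begin{cor}
The embedding $K^{\rm num}(X)\to\Lambda_X$ is bijective. Hence the groups
$K^{\rm num}(X_b)$ themselves form a local system in any family.
\end{cor}

\begin{proof}
Over $\C$ we have $\Pic X=H^2(X;\Z)$ and
$\Hom(\Pic X,\Z)=H^4(X;\Z)/\text{torsion}$, and the claim is
\cite[Thm.~4.19]{JS}, which rests on \cite{Vo}. In general $X$ has a model $X_k$
over an algebraically closed field $k$ that embeds in $\C$. Let $k'\supset k$ be
algebraically closed. The Picard scheme is \'etale, so
$\Lambda_{X_{k'}}=\Lambda_{X_k}$. A sheaf on $X_{k'}$ spreads out to a flat
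family over an irreducible $k$-variety, and by Theorem \ref{lattice} it has the
same class as the fibre at any $k$-point. So the image of $K^{\rm num}(X_{k'})$
does not depend on $k'$. Now compare $k'=\K$ with $k'=\C$.
\end{proof}

\end{document}
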